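\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sech}{sech}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\oo}{\boldsymbol{o}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Volumes of multiply twisted knots]{Asymptotically sharp volume bounds\\ for multiply twisted knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the volumes of knots and links built from twist regions on any number of strands. The bound applies once each region has six half--twists, and its constant is optimal to second order as the twisting grows. It follows from a new estimate for Dehn filling, which improves that of Futer, Kalfagianni and Purcell at every slope length and gives a form of the Neumann--Zagier formula that is uniform in the manifold and in the number of cusps.
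\end{abstract}

\maketitle

\section{Introduction}

The volume of a hyperbolic link complement depends only on the link, and one would like to read it from a diagram. For alternating diagrams this can be done, up to a bounded factor, by counting twist regions \cite{lackenby, ast}. Futer, Kalfagianni and Purcell \cite{fkp} removed the alternating condition when every twist region has at least seven crossings. For a prime, twist--reduced diagram with $t\ge2$ such regions, they showed that the volume exceeds $0.70735\,(t-1)$.

Purcell \cite{purcell} allowed any number of strands in a twist region. She encircled each of the $t$ regions by an unknot, and assumed the resulting augmented link to be hyperbolic. She proved that the original link is then hyperbolic if each region has at least six half--twists, and has volume at least $0.64756\,(t-1)$ if each has at least seven.

Here we keep her hypothesis on the augmentation, and let $c\ge6$ be a lower bound on the number of half--twists in a region. Theorem \ref{thm:main} gives
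\[ \vol(S^3-K)\ \ge\ \alpha(c)\,(t-1) \]
for an explicit $\alpha(c)$. The table compares $\alpha(c)$ with the constant obtained by running Purcell's proof for the same $c$. All values are rounded down.
\[
\begin{array}{c|cccccccc}
c & 6&7&8&9&10&12&15&20\\ \hline
\alpha(c) & 0.23&1.92&3.32&3.98&4.63&5.38&6.24&6.87\\
\text{\cite{purcell}} & \text{none}&0.64&1.75&2.70&3.45&4.53&5.48&6.27
\end{array}
\]
The theorem also improves \cite{fkp} for ordinary twist regions. For large $c$,
\[ \alpha(c)=2v_8-\frac{12\pi^2}{c^2}+O(c^{-4}), \]
where $v_8=3.66386\dots$ is the volume of the regular ideal octahedron. We show in Theorem \ref{thm:sharp} that both $2v_8$ and $12\pi^2$ are best possible. The earlier method gives $12\pi^2v_8$ in place of $12\pi^2$.

Most of the gain comes from a general result on Dehn filling. Suppose $X$ is obtained from a hyperbolic manifold $M$ by filling slopes of length at least $\ell>2\pi$. The standard estimate is
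\begin{equation}\label{eq:fkp}
\vol(X)\ge(1-4\pi^2/\ell^2)^{3/2}\vol(M),
\end{equation}
from \cite[Theorem 1.1]{fkp}. Theorem \ref{thm:filling} replaces the exponent $3/2$ by $3/4$, at the price of a smaller correction in the filled cusps. It also shows that
\begin{equation}\label{eq:nz}
\vol(M)-\vol(X)=\bigl(1+O(\ell^{-2})\bigr)\,\pi^2\sum_i \hat L_i^{-2},
\end{equation}
with an explicit universal error, where the $\hat L_i$ are the normalized lengths of the slopes. Neumann and Zagier \cite{nz} found this leading term for fixed $M$. Hodgson and Kerckhoff \cite{hk:univ, hk:shape} gave universal estimates when $\sum\hat L_i^{-2}$ is small, a condition that forces the twisting to grow with $t$. Viaggi \cite{viaggi} recently used scalar curvature to bound $\vol(M)-\vol(X)$ from below under a hypothesis on $\ell$ alone. We use his approach for that half of \eqref{eq:nz}. The opposite half is new, and is the one needed for links.

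As in \cite{fkp}, we replace cusps by solid tori, in the manner of the Gromov--Thurston $2\pi$ theorem \cite{bh}, and then appeal to the barycenter method of Besson, Courtois and Gallot \cite{bcg}. We make two changes. A new matrix inequality shows that in dimension three the method needs only a bound on the product of the principal curvatures of spheres, and not on each one. We also allow the connection on the solid tori to have torsion. Its curvature can then be exactly $-1$, and the torsion costs volume only at second order.

We do not determine the best constant for any single $c$, and we do not expect the values for small $c$ to be close to it. Nor do we decide whether six half--twists can be reduced. For ordinary twist regions, Lazarovich, Moriah and Pinsky \cite{lmp} obtain hyperbolicity from three crossings, but the method here needs slopes longer than $2\pi$.

\section{Generalized augmented links}\label{sec:links}

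We recall what we need from \cite{purcell}.

\begin{define}
A \emph{generalized twist region} of a link diagram consists of two or more parallel strands lying on a maximally twisted ribbon. Each flip of the ribbon is a \emph{half--twist}. A \emph{maximal twist region selection} is a partition of the crossings into such regions. Given one, encircle each region by an unknotted \emph{crossing circle} $C_i$ and remove all full twists. The resulting link $L$ is the \emph{augmentation}.
\end{define}

From now on $K$ is a knot or link with a diagram whose selection has $t$ regions, the $i$-th containing $c_i$ half--twists. We assume that $S^3-L$ is hyperbolic. The complement of $K$ is recovered from $S^3-L$ by filling a slope $s_i$ on the cusp of each $C_i$.

\begin{prop}[Purcell]\label{prop:purcell}
The manifold $S^3-L$ has a reflection whose fixed set is an embedded totally geodesic surface $P$, with the following properties.
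\begin{enumerate}
\item $\chi(P)=2-2t$, and $\vol(S^3-L)\ge2v_8(t-1)$.
\item In the universal cover of a horospherical torus about $C_i$, the surface $P$ appears as a family of equally spaced parallel lines. Let $\oo_i$ be the perpendicular step from one line to the next. There is a vector $\pp_i$ along the lines such that the deck group is generated by $2\oo_i$ and $\pp_i$ if $c_i$ is even, and by $2\oo_i$ and $\pp_i+\oo_i$ if $c_i$ is odd. These generators are the longitude and meridian of $C_i$.
\item The slope $s_i$ is $\pp_i\pm c_i\oo_i$.
\end{enumerate}
\end{prop}

These are Proposition 2.5, Lemma 3.3, Proposition 3.5 and Lemma 4.1 of \cite{purcell}, with their proofs. The volume bound there comes from Miyamoto's theorem \cite{miyamoto}.

Write $o_i$ and $p_i$ for the lengths of $\oo_i$ and $\pp_i$. The torus has area $2o_ip_i$, so it bounds a cusp of volume $o_ip_i$. The lines project to two curves of length $p_i$ when $c_i$ is even, and to one of length $2p_i$ when $c_i$ is odd.

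\section{Slope lengths and cusp volumes}

For an integer $c\ge6$, put
\[ \ell(c)=\sqrt{c^2+4}\quad(c\text{ even}),\qquad \ell(c)=\sqrt{c^2+1}\quad(c\text{ odd}). \]
Note that $\ell(6)=\sqrt{40}>2\pi$. The next result sharpens the bound $\sqrt{c^2+1/4}$ of \cite[Proposition 3.5]{purcell}. We choose the horoballs to equalize the lengths of the $s_i$, rather than those of the $\oo_i$.

\begin{prop}\label{prop:cusps}
Suppose $c_i\ge c\ge6$ for all $i$. Let $H_i$ be the horoball neighborhood of $C_i$ on whose boundary $s_i$ has length exactly $\ell(c)$. Then the interiors of the $H_i$ are embedded and disjoint, and
\[ \sum_i\vol(H_i)\le 6(t-1)\,\ell(c)/c. \]
\end{prop}

\begin{proof}
Take two distinct parabolic points covering the cusps of $C_i$ and $C_j$, where possibly $i=j$. For horoballs about them at signed distance $d$, the product of the lengths of $s_i$ and $s_j$ is proportional to $e^{-d}$. So for the first claim it suffices to show that the product is at least $\ell(c)^2$ when the horoballs are tangent.

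Place the points at $\infty$ and $0$, with horoballs of height $1$ and diameter $1$. Let $o,p$ and $o',p'$ be the lengths measured on these horoballs. By the Cauchy--Schwarz inequality, the product of the slope lengths is at least
\begin{equation}\label{eq:product}
pp'+c_ic_j\,oo'.
\end{equation}
The lifts of $P$ through $\infty$ are bounded by parallel lines with spacing $o$. Those through $0$ are bounded by the images, under inversion in the unit circle, of a second family of parallel lines with spacing $o'$. A line at distance $h>0$ from $0$ inverts to a circle of diameter $1/h$. As $P$ is embedded, this circle crosses no line of the first family. Hence $1/h\le o$.

If no lift of $P$ joins $0$ to $\infty$, some line of the second family has $0<h\le o'/2$. Then $oo'\ge2$, and \eqref{eq:product} is at least $2c^2>\ell(c)^2$.

Otherwise we may take $h=o'$, so $oo'\ge1$. Rotate so that the common lift is bounded by $\RR$. The fundamental group contains
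$\left(\begin{smallmatrix}1&q\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-q'&1\end{smallmatrix}\right)$,
where $q$ is $p$ or $2p$ as $c_i$ is even or odd, and likewise for $q'$. Their product has trace $2-qq'$ and is not elliptic, so $qq'\ge4$. If $c_i$ and $c_j$ are both even, \eqref{eq:product} is therefore at least $c^2+4$. If they have opposite parity, it is at least $c(c+1)$. If both are odd, it is at least $c_ic_j+1$. In each case it is at least $\ell(c)^2$.

Now measure on $\partial H_i$. We have $c\,o_i\le\ell(c)$. Inside $H_i$, the surface $P$ has horocyclic cusp neighborhoods of total area $2p_i$. A horocycle packing has density at most $3/\pi$ \cite{boroczky}, and $P$ has area $4\pi(t-1)$. So $\sum p_i\le6(t-1)$, and the bound on $\sum o_ip_i$ follows.
\end{proof}

\section{Comparing volumes}\label{sec:compare}

This section contains the general comparison theorem. The following inequality takes the place of the Cauchy--Schwarz step and the algebraic lemma of \cite{bcg}.

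\begin{lemma}\label{lemma:det}
Let $\mu$ be a probability measure on a set of indices $y$. For each $y$, let $n_y,\nu_y\in\RR^3$ be unit vectors, and let $\Sigma_y$ be a positive semidefinite symmetric matrix with $\Sigma_yn_y=0$, whose determinant on $n_y^\perp$ is at least $\Phi>0$. If $\bar\Sigma=\int\Sigma_y\,d\mu$ exists and is positive definite, then
\[ \Bigl|\det\int n_y\nu_y^{\mathsf T}\,d\mu\Bigr|\le\frac{\det\bar\Sigma}{8\,\Phi^{3/2}}. \]
\end{lemma}

\begin{proof}
Let $B=\bar\Sigma^{1/2}$ and $\Sigma_y'=B^{-1}\Sigma_yB^{-1}$, so that $\int\tr\Sigma_y'\,d\mu=3$. The adjugate of $\Sigma_y$ is $\Phi_y\,n_yn_y^{\mathsf T}$ with $\Phi_y\ge\Phi$. Hence the product of the two nonzero eigenvalues of $\Sigma_y'$ is
\[ \tr\adj\Sigma_y'=\Phi_y\,|Bn_y|^2/\det\bar\Sigma. \]
This product is at most $(\tr\Sigma_y')^2/4$. Taking square roots and integrating,
\[ \int|Bn_y|\,d\mu\le\tfrac32\,(\det\bar\Sigma/\Phi)^{1/2}. \]
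The left side bounds the sum of the singular values of $B\int n_y\nu_y^{\mathsf T}d\mu$. Their product is thus at most $\frac18(\det\bar\Sigma/\Phi)^{3/2}$. Divide by $\det B$.
\end{proof}

Let $X$ be a closed hyperbolic $3$--manifold. We write $\vol(X)$ for its hyperbolic volume. Let $h$ be any smooth metric on $X$, and let $\nabla$ be a connection preserving $h$, with torsion $T$ and curvature $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$.

\begin{define}\label{def:types}
We consider two types of pairs $(h,\nabla)$, each with a positive continuous function $\Phi$ on $X$.

\emph{Type I.} The connection is the Levi-Civita connection. For some $0<a\le b$, the sectional curvature is at most $-a^2$ and the Ricci curvature is at most $-(a^2+b^2)$. We put $\Phi=ab$.

\emph{Type II.} The connection has curvature $-1$, meaning $R(u,v)u=v$ for all orthonormal $u,v$. For some $0<\beta<1$, the torsion satisfies
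\[ \tr T(u,\cdot)=0,\qquad |T(u,v)|\le2\beta\,|u|\,|v|, \]
and it vanishes outside a nonempty closed set $E$. We put
\[ \Phi(x)=\tanh^2\bigl(2\,d_h(x,E)+\lambda\bigr),\qquad\text{where }\sech\lambda=\beta. \]
In particular $\Phi\ge1-\beta^2$.
\end{define}

In this section a \emph{geodesic} is a curve whose unit tangent is parallel for $\nabla$, and $\exp$ is the exponential map of $\nabla$ on the universal cover $\widetilde X$.

\begin{lemma}\label{lemma:rays}
Let $(h,\nabla)$ be of type I or II. Then $\exp_y$ is a diffeomorphism for every $y\in\widetilde X$. For $x\ne y$, let $r$ be the length of the geodesic from $y$ to $x$, and $n_y(x)$ its unit tangent at $x$. Let $S$ be the restriction of $\nabla n_y$ to $n_y^\perp$, and $\Sigma$ the symmetric part of $S$. There are constants $k,C>0$, independent of $x$ and $y$, such that
\[ \Sigma\ge kI,\qquad |S|\le C(1+1/r),\qquad \det\Sigma\ge\Phi(x). \]
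\end{lemma}

\begin{proof}
Fix a geodesic from $y$ with tangent $n$, and trivialize $n^\perp$ by parallel transport. On $n^\perp$ put $\cK v=R(n,v)n$, and let $\cT v$ be the normal part of $T(n,v)$. Vary the initial direction by $\xi\in n^\perp$. The variation field $J$ satisfies
\[ \nabla_nJ=\nabla_Jn+T(n,J),\qquad \nabla_n\nabla_Jn=R(n,J)n. \]
Write $Y\xi$ for the normal part of $J$, and $Z\xi=\nabla_Jn$. Then
\[ Y'=Z+\cT Y,\qquad Z'=\cK Y,\qquad Y(0)=0,\quad Z(0)=I. \]
While $Y$ is invertible we have $S=ZY^{-1}$, and so
\begin{equation}\label{eq:riccati}
S'=\cK-S^2-S\cT.
\end{equation}
As $r\to0$ we have $S=r^{-1}I+O(1)$, uniformly because $X$ is compact. Put $m=\tr S$.

For type I, the Cartan--Hadamard and Rauch theorems give everything except the determinant bound. They also show that the eigenvalues $u_1,u_2$ of $S=\Sigma$ are at least $a$. Therefore
\[ u_1^2+u_2^2\le a^2+(m-a)^2,\qquad u_1u_2\ge a(m-a). \]
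The trace of \eqref{eq:riccati} now gives $(m-a)'\ge b^2-(m-a)^2$. Since $m\to\infty$ as $r\to0$, we get $m-a\ge b$. So $\det S\ge ab$.

For type II, we have $\cK=I$, $\tr\cT=0$ and $\|\cT\|\le2\beta$. Write $S=\Sigma+\psi j$, where $j$ is rotation by $\pi/2$. We work on the largest interval $(0,r_1)$ on which $Y$ is invertible and $\Sigma>0$. Equation \eqref{eq:riccati} and the identity $S^2=mS-(\det S)I$ give
\[ (\det S)'=-m(\det S-1),\qquad \psi'=-m\psi+\tfrac12\tr(j\Sigma\cT). \]
The first equation shows that $\det S>1$. In the second, the last term has absolute value at most $\beta m$, because $\Sigma>0$. Thus for $r'<r$,
\[ |\psi(r)|\le\beta+|\psi(r')|\exp\Bigl(-\int_{r'}^rm\Bigr). \]
Near $0$ the function $\psi$ is bounded and $m\sim2/r$, so letting $r'\to0$ gives $|\psi|\le\beta$. Hence
\[ \det\Sigma=\det S-\psi^2\ge1-\psi^2\ge1-\beta^2. \]
The trace of \eqref{eq:riccati} gives $m'\le8+2m-m^2/2$. So $m$ is uniformly bounded away from $r=0$. Together with the expansion at $0$, this proves the bounds $|S|\le C(1+1/r)$ and $\Sigma\ge kI$. Since $Y'=(S+\cT)Y$, the matrix $Y$ stays invertible, and $r_1=\infty$.

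Let $d=d_h(x,E)$. If $r\le d$, there is no torsion along the geodesic, and $\psi=0$. Otherwise there is none along its last segment of length $d$. On that segment,
\[ |\psi|'=-m|\psi|\le-2|\psi|\sqrt{1-\psi^2}, \]
because $m\ge2\sqrt{\det\Sigma}$. Comparison with the equality case gives $|\psi|\le\sech(2d+\lambda)$ at $x$. So $\det\Sigma\ge\Phi(x)$.

It remains to treat $\exp_y$. In polar coordinates it sends the velocity $(\dot r,\xi)$ to a vector whose normal and tangential parts are
\[ Y(r)\xi\qquad\text{and}\qquad\dot r+\int_0^r\langle T(n,Y\xi),n\rangle. \]
So it is a local diffeomorphism. Since $(|Z\xi|^2)'=2\langle SY\xi,Y\xi\rangle\ge0$, the function $|Z\xi|$ increases from $|\xi|$. Moreover $|Y\xi|\le|Z\xi|/k$ for all $r$, and $|Z\xi|\le2C|Y\xi|$ for $r\ge1$. Hence for $r\ge1$ both $|\xi|$ and $|\dot r|/r$ are at most a constant times the length of the image vector. The pullback of $h$ is therefore complete. So $\exp_y$ is a covering of $\widetilde X$, hence a diffeomorphism.
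\end{proof}

The proof of the next theorem follows the scheme of \cite{bcg}. Pointwise Jacobian estimates for barycenters have been used before, for instance by Connell and Wang \cite{cw}. With torsion the fields $n_y$ need not be gradients, so we find the barycenter by a degree argument.

\begin{theorem}\label{thm:compare}
If $(h,\nabla)$ is of type I or II, then
\[ \vol(X)\ge\int_X\Phi^{3/2}\,d\vol_h. \]
\end{theorem}

\begin{proof}
Let $d$ and $dy$ be hyperbolic distance and volume on $\widetilde X=\HH^3$. Fix $s>2$, and define
\[ W(z,x)=\int_{\widetilde X}n_y(x)\,e^{-s\,d(z,y)}\,dy\ \in T_x\widetilde X. \]
The weight is integrable, and so is the singularity $1/r$ of $\nabla n_y$. Thus $W$ is $C^1$ in $(z,x)$.

We claim that $W(z,\cdot)$ has exactly one zero. Let $\gamma$ be a complete geodesic and $y\notin\gamma$. The function $\phi=\langle n_y,\gamma'\rangle$ takes values in $(-1,1)$, and
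\[ \phi'=\langle\nabla_{\gamma'}n_y,\gamma'\rangle\ge k(1-\phi^2). \]
So $\phi$ increases strictly to $1$. Hence $\langle W,\gamma'\rangle$ is strictly increasing along $\gamma$, and eventually positive. Any two points lie on a geodesic, so there is at most one zero. Now fix $x_0$. By monotonicity and the compactness of the sphere of directions, $\langle W,n_{x_0}\rangle>0$ on the image under $\exp_{x_0}$ of a large sphere. There $W$ is homotopic, through nonvanishing fields, to the outward field $n_{x_0}$. So it vanishes somewhere inside. This proves the claim.

Call the zero $\mathcal F(z)$, and let $\mu$ be the probability measure proportional to $e^{-s\,d(z,y)}dy$. At $x=\mathcal F(z)$, put $Q=\int\nabla n_y\,d\mu$. The map $\nabla n_y$ kills $n_y$ and takes values in $n_y^\perp$. So the symmetric part of $Q$ is $\bar\Sigma=\int\Sigma_y\,d\mu$, where $\Sigma_y$ is the form of Lemma \ref{lemma:rays} extended by zero on $n_y$. It is positive definite, since $\mu$ gives no mass to a geodesic. Writing $Q=\bar\Sigma^{1/2}(I+N)\bar\Sigma^{1/2}$ with $N$ skew, we see that $\det Q\ge\det\bar\Sigma$.

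By the implicit function theorem $\mathcal F$ is $C^1$, and
\[ Q\circ d\mathcal F=s\int n_y\nu_y^{\mathsf T}\,d\mu, \]
where $\nu_y$ is the hyperbolic unit gradient of $d(\cdot,y)$ at $z$. Lemma \ref{lemma:det} bounds the Jacobian from the hyperbolic metric to $h$:
\[ |\det d\mathcal F(z)|\le(s/2)^3\,\Phi(\mathcal F(z))^{-3/2}. \]
The map $\mathcal F$ is equivariant. It descends to a self-map of $X$ that is homotopic to the identity, and so is onto. The area formula gives $\int_X\Phi^{3/2}d\vol_h\le(s/2)^3\vol(X)$. Let $s\to2$.
\end{proof}

The factor $(1-\beta^2)^{3/2}$ for type II cannot be improved. Take $h$ of constant curvature $-(1-\beta^2)$, and add $\beta\,u\times v$ to its Levi-Civita derivative $\nabla_uv$. This pair is of type II with $E=X$, and equality holds.

\section{Dehn filling}\label{sec:filling}

For $\ell>2\pi$, put
\begin{equation}\label{eq:constants}
\delta=\frac{4\pi^2}{\ell^2},\qquad \eps=\frac{\delta}{1-\delta},\qquad
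\kappa=\frac{2\,\delta^{(2-\delta)/(2-2\delta)}-\delta}{2-\delta}.
\end{equation}
We build two solid tori, one for each type in Definition \ref{def:types}. Both are warped products, as in \cite{bh} and \cite[Theorem 2.1]{fkp}.

\begin{lemma}\label{lemma:tori}
Let $H$ be a horoball cusp neighborhood, let $s$ be a slope of length $\ell>2\pi$ on $\partial H$, and let $\eta>0$. There is a solid torus $U$ with boundary $\partial H$ and meridian $s$, carrying a smooth metric $h$ and a connection $\nabla$ preserving it, both of which agree near $\partial U$ with those of $H$. We can arrange either of the following.
\begin{enumerate}
\item The connection is Levi-Civita, the sectional curvature is at most $-(1-\delta-\eta)$, and the Ricci curvature is at most $-(2-\delta-\eta)$. The ratio $\vol(U)/\vol(H)$ is within $\eta$ of $1-\kappa$.
\item Suppose $\eps<1$. The connection has curvature $-1$, and its torsion is traceless, with $|T(u,v)|\le(2\eps+\eta)|u||v|$. The scalar curvature of $h$ lies between $-6-2(2\eps+\eta)^2$ and $-6$. The ratio $\vol(U)/\vol(H)$ is within $\eta$ of $\eps^{-1}\log(1+\eps)$.
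\end{enumerate}
Moreover $\kappa\le\delta/(2+\delta)$.
\end{lemma}

\begin{proof}
Let $w$ and $\tau$ be smooth odd functions of $\rho$, with $w'(0)=1$ and $w>0$ for $\rho>0$. Define $f$ and $g$ by
\[ f'/f=1/w+\tau,\qquad g'/g=w-\tau,\qquad f'(0)=g(0)=1. \]
Then $f$ is odd and $g$ is even, so $h=d\rho^2+f^2d\theta^2+g^2dz^2$ is smooth in cylindrical coordinates. Let $e_1,e_2,e_3$ be the unit vectors in the $\rho,\theta,z$ directions. Put $F=f/w$ and $G=gw$, and define
\begin{gather*}
\nabla e_1=F\,d\theta\otimes e_2+G\,dz\otimes e_3,\\
\nabla e_2=-F\,d\theta\otimes e_1,\qquad \nabla e_3=-G\,dz\otimes e_1.
\end{gather*}
This differs from the Levi-Civita connection by terms built from $\tau f\,d\theta\otimes(e_1\wedge e_2)$ and $g\,dz\otimes(\tau e_1\wedge e_3)$, which are smooth across the axis. Its torsion is
\[ T(e_1,e_2)=\tau e_2,\qquad T(e_1,e_3)=-\tau e_3,\qquad T(e_2,e_3)=0. \]
This is traceless, and $|T(u,v)|\le|\tau||u||v|$. The curvature operator is diagonal, with $R(e_i,e_j)e_i=K_{ij}e_j$, where
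\begin{equation}\label{eq:curv}
K_{12}=\frac{F'}f=\frac{1+\tau w-w'}{w^2},\qquad K_{13}=\frac{G'}g=w^2-\tau w+w',
\end{equation}
and $K_{23}=FG/fg=1$. Wherever $w\equiv1$ and $\tau\equiv0$, we have a hyperbolic cusp with its usual connection.

In both cases we give $w$ and $\tau$ up to a radius $\rho_1$ at which $w=1$ and $2\pi f=\ell$, and continue by $w=1$, $\tau=0$. The quotient by a suitable screw motion has boundary isometric to $\partial H$, with meridian $s$. Its volume divided by $\vol(H)$ is
\begin{equation}\label{eq:ratio}
\frac{2}{(fg)(\rho_1)}\int_0^{\rho_1}fg\,d\rho.
\end{equation}
The corner at $\rho_1$ is smoothed at the end.

For (1), let $a=\sqrt{1-\delta}$, and take $\tau=0$ and $w=\tanh(a\rho)/a$. Then
\[ f=\sinh(a\rho)/a,\qquad g=\cosh(a\rho)^{1/a^2},\qquad K_{12}=a^2,\qquad K_{13}=1+\delta w^2. \]
Each eigenvalue of the Ricci tensor is minus the sum of two of the $K_{ij}$, so the curvature bounds hold. When $w=1$ we have $f=\cosh(a\rho_1)=\delta^{-1/2}$, as required. Since
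\[ \int_0^{\rho_1}fg\,d\rho=\frac{\cosh(a\rho_1)^{1+1/a^2}-1}{1+a^2}, \]
the ratio \eqref{eq:ratio} equals $1-\kappa$. Also $(wfg)'=(2+\delta w^2)fg\le(2+\delta)fg$. Integrating gives $1-\kappa\ge2/(2+\delta)$.

For (2), we want $\tau=(w'+w^2-1)/w$, which by \eqref{eq:curv} makes every $K_{ij}$ equal to $1$. Define $u(\rho)$ by $u(0)=0$ and $u'=\sqrt{(1+u^2)(1+\eps^2u^2)}$, and let $\rho_1$ be the radius where $u^2=1/\eps$. Take
\begin{align*}
f&=u\sqrt{1+\eps^2u^2}, & F&=\sqrt{1+u^2},\\
g&=\frac{\sqrt{1+u^2}}{1+\eps^2u^2}, & G&=\frac{u}{\sqrt{1+\eps^2u^2}}.
\end{align*}
One checks that $FG=fg$, $F'=f$, $G'=g$ and $f'=(1+2\eps^2u^2)F$. So these functions have the required form, with
\[ w=u\sqrt{\frac{1+\eps^2u^2}{1+u^2}},\qquad \tau=2\eps^2u\sqrt{\frac{1+u^2}{1+\eps^2u^2}}. \]
As $\eps<1$, the function $\tau$ is increasing. At $\rho_1$ we have $w=1$, $\tau=2\eps$, $f^2=1/\delta$ and $fg=1/\eps$. Further,
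\[ \int_0^{\rho_1}fg\,d\rho=\int_0^{1/\sqrt\eps}\frac{u\,du}{1+\eps^2u^2}=\frac{\log(1+\eps)}{2\eps^2}, \]
which gives the stated ratio. Whenever $\tau=(w'+w^2-1)/w$, we have
\[ \frac{f''}f+\frac{g''}g+\frac{f'g'}{fg}
=\Bigl(w+\frac1w\Bigr)'+\Bigl(w+\frac1w\Bigr)^2-\Bigl(\frac1w+\tau\Bigr)(w-\tau)=3+\tau^2. \]
So the scalar curvature of $h$ is $-6-2\tau^2$.

To smooth, first carry out the construction for some $\ell'$ slightly less than $\ell$. Mollify $w$ on an interval of length $\zeta$ about $\rho_1$. On that interval $w=1+O(\zeta)$, and $w'$ stays within $O(\zeta)$ of the range between $0$ and its left limit at $\rho_1$. Keep $\tau=0$ in case (1) and $\tau=(w'+w^2-1)/w$ in case (2), and solve again for $f$ and $g$. By \eqref{eq:curv}, the bounds on curvature and torsion worsen by only $O(\zeta)$. The functions $f$ and $g$ change by a factor $1+O(\zeta)$. For small $\zeta$ the metric is thus exactly a cusp before the meridian reaches length $\ell$, and we cut it off at that length. Taking $\ell'$ close to $\ell$, and then $\zeta$ small, makes all errors less than $\eta$.
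\end{proof}

\begin{theorem}\label{thm:filling}
Let $M$ be an orientable hyperbolic $3$--manifold of finite volume. Take horoball neighborhoods of some of its cusps, with disjoint embedded interiors and total volume $V$. On the boundary of each, take a slope of length exactly $\ell>2\pi$. Let $X$ be the filled manifold, and define $\delta,\eps,\kappa$ by \eqref{eq:constants}. Then $X$ is hyperbolic, and the following hold.
\begin{enumerate}
\item[(a)] $\vol(X)\ge(1-\delta)^{3/4}\bigl(\vol(M)-\kappa V\bigr)$.
\item[(b)] If $\eps<1$, then $\vol(X)\ge(1-\eps^2)^{3/2}\bigl(\vol(M)-\tfrac12\eps V\bigr)$.
\item[(c)] If $\eps\le\frac12$, then $\bigl|\vol(M)-\vol(X)-\tfrac12\eps V\bigr|\le4\eps^2V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Hyperbolicity follows from the $2\pi$ theorem and geometrization; see \cite[Theorem 1.1]{fkp}. We may assume that $X$ is closed. Indeed, fill any remaining cusps along longer and longer slopes, using the horoballs on which those slopes have length $\ell$. The volumes of these horoballs tend to $0$, and the volumes of the closed fillings tend to $\vol(X)$ \cite{thurston}.

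Replace each horoball by a solid torus from Lemma \ref{lemma:tori}. The estimates below are continuous in $\eta$, so we write their limits as $\eta\to0$.

The first kind of solid torus gives a pair of type I, with $a^2=1-\delta$, $b=1$ and volume $\vol(M)-\kappa V$. Theorem \ref{thm:compare} gives (a).

The second kind gives a pair of type II, with $\beta=\eps$ and with $E$ the union of the solid tori. Then
\[ 1-\tfrac12\eps\le\vol_h(E)/V\le1-\tfrac12\eps+\tfrac13\eps^2. \]
Since $\Phi\ge1-\eps^2$, Theorem \ref{thm:compare} gives (b).

Now let $\eps\le1/2$. On $E$,
\[ \int_E\Phi^{3/2}\ge(1-\eps^2)^{3/2}(1-\tfrac12\eps)V\ge(1-\tfrac12\eps-\tfrac32\eps^2)V. \]
The points at distance $r>0$ from $E$ form a set of area at most $2Ve^{2r}$. On that set,
\[ 1-\Phi^{3/2}\le\tfrac32\sech^2(2r+\lambda)\le6e^{-2\lambda}e^{-4r}. \]
As $e^{-\lambda}=\eps/(1+\sqrt{1-\eps^2})$, we obtain
\[ \int_{X-E}(1-\Phi^{3/2})\le6e^{-2\lambda}V\le1.8\,\eps^2V. \]
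The volume of $X-E$ is $\vol(M)-V$. So Theorem \ref{thm:compare} gives
\[ \vol(X)\ge\vol(M)-(\tfrac12\eps+3.3\,\eps^2)V. \]

For the reverse inequality we argue as in \cite[Section 2.1]{viaggi}. By Perelman's work, the hyperbolic metric realizes the Yamabe invariant of $X$ \cite[Proposition 93.10]{kl}. It follows that every metric $h$ on $X$ satisfies
\[ \vol(X)\le\int_X|\mathrm{Scal}_h/6|^{3/2}\,d\vol_h. \]
For our metric the integrand is $1$ off $E$. On $E$ it is at most $(1+\frac43\eps^2)^{3/2}\le1+2.4\,\eps^2$. Hence $\vol(X)\le\vol(M)-(\frac12\eps-2.8\,\eps^2)V$. This proves (c).
\end{proof}

Slopes longer than $\ell$ are handled by shrinking their horoballs. Since
\[ 1-\kappa\ge\frac2{2+\delta}>(1-\delta)^{3/4}, \]
part (a) is strictly stronger than \eqref{eq:fkp} for every $\ell$.

The normalized length of a slope is its length divided by the square root of the area of its torus. So $\pi^2\sum\hat L_i^{-2}=\delta V/2$. As $\eps=(1+\eps)\delta$, part (c) implies
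\[ \left|\frac{\vol(M)-\vol(X)}{\pi^2\sum\hat L_i^{-2}}-1\right|\le13\,\eps
\qquad\text{whenever }\ell^2\ge12\pi^2. \]
This is the precise form of \eqref{eq:nz}.

\section{Volumes of multiply twisted knots}

For $c\ge6$, let $\ell=\ell(c)$, and define $\delta,\eps,\kappa$ by \eqref{eq:constants}. Put
\begin{align*}
\alpha_1(c)&=(1-\delta)^{3/4}\,\bigl(2v_8-6\kappa\ell/c\bigr),\\
\alpha_2(c)&=(1-\eps^2)^{3/2}\,\bigl(2v_8-3\eps\ell/c\bigr).
\end{align*}
The second is defined for $c\ge9$, where $\eps<1$. Let $\alpha(c)$ be the larger of those that are defined.

\begin{theorem}\label{thm:main}
Let $K$ be a knot or link with a diagram and a maximal twist region selection whose augmentation is hyperbolic. Suppose there are $t$ generalized twist regions, each with at least $c\ge6$ half--twists. Then $K$ is hyperbolic, and
\[ \vol(S^3-K)\ge\alpha(c)\,(t-1). \]
In particular $\alpha(6)>0.23$, $\alpha(7)>1.92$ and $\alpha(8)>3.32$, while
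\[ \alpha(c)=2v_8-12\pi^2c^{-2}+O(c^{-4})\qquad\text{as }c\to\infty. \]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:filling}(a) and (b) to $M=S^3-L$, using the horoballs of Proposition \ref{prop:cusps}. That proposition gives $V\le6(t-1)\ell/c$, and Proposition \ref{prop:purcell} gives $\vol(M)\ge2v_8(t-1)$. The inequality follows.

For $c=6,7,8$ we have $\ell^2=40,50,68$, and $\alpha_1(c)=0.231\dots$, $1.927\dots$, $3.327\dots$. For large $c$ we have $\alpha=\alpha_2$, with $\eps=4\pi^2c^{-2}+O(c^{-4})$ and $\ell/c=1+O(c^{-2})$.
\end{proof}

\subsection{Sharpness}

To see that the coefficient $12\pi^2$ is correct, we need augmented links of least possible volume in which the crossing circles account for almost all of the cusp area. We assemble them from regular ideal octahedra, as in the constructions of Agol and Thurston \cite[Appendix]{lackenby} and of Costantino and Thurston \cite{ct}.

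\begin{lemma}\label{lemma:examples}
There is a constant $\bar d$ with the following property. For each $t\ge9$ there is a hyperbolic generalized augmented link $L$, with $t$ crossing circles and no half--twists, such that $\vol(S^3-L)=2v_8(t-1)$ and the ratios $d_i=p_i/o_i$ satisfy
\[ d_i\le\bar d,\qquad\sum_id_i=6(t-1)-18. \]
\end{lemma}

\begin{proof}
We first build triangulations of $S^3$, not necessarily simplicial. Start with a bipyramid made of two tetrahedra, and cone its boundary to a point $v$. There are eight tetrahedra. The five edges at $v$ form a spanning tree, and their valences sum to $18$. Call the other nine edges \emph{free}. To each free edge assign the triangle joining it to $v$.

Perform a $2$--$3$ move in the bipyramid. This creates a free edge between its poles, surrounded by three new tetrahedra and three new triangles. Any two of these tetrahedra form a new bipyramid on the same five corners. Its poles can be any pair of corners disjoint from the previous pair. Choose such a bipyramid, and assign to the new edge one of the two new triangles not interior to it. Now repeat. No assigned triangle is ever removed, and the valences of the tree edges never change.

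Choose the successive pairs of poles periodically, so that all ten pairs occur. This is possible because the disjointness graph on pairs, the Petersen graph, is connected. Once a pair is used as poles, the older edge joining that pair takes no further part in the moves. So each edge is involved in boundedly many moves, and all valences are at most some $\bar d$.

After $t-9$ moves there are $t-1$ tetrahedra and $t$ free edges $e_1,\dots,e_t$, listed in order of creation. Their valences $d_i$ sum to $6(t-1)-18$. The triangle $\Delta_i$ assigned to $e_i$ has $e_i$ as one side, and its other two sides are tree edges or earlier free edges.

Remove small balls about the vertices and thin tubes about the tree edges. What remains is a ball $B$, which meets the free edges in $t$ arcs. We claim that these arcs are parallel into $\partial B$ along disjoint disks. Remove tubes about them too, so that the $\Delta_i$ become disjoint properly embedded disks. The boundary of $\Delta_1$ runs once along the tube of $e_1$, and along no other free tube. Slide all other strands on that tube over $\Delta_1$, nearest first. The disks remain disjoint and embedded, and gain no strands on free tubes. Now $\Delta_2$ meets only its own free tube, and we continue in the same way. At the end each $\Delta_i$ runs once along its own tube and misses the other free tubes, which proves the claim.

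Double $B$ to obtain $S^3$, and use $\partial B$ as the projection sphere. The arcs double to circles $C_i$ bounding disjoint disks perpendicular to it. Let $L$ consist of the $C_i$ together with the meridians of the five tree tubes, which are disjoint curves on $\partial B$.

Outside the balls and tubes, each tetrahedron becomes an ideal octahedron, with one ideal vertex for each of its edges. Four faces come from triangles and four from vertex balls. Make all the octahedra regular. Glue along the first kind of face and double along the second. Each edge then has four right angles about it, and the cusps are tiled by equal squares. This is the complete hyperbolic structure on $S^3-L$, and it has volume $2v_8(t-1)$. The cusp of $C_i$ is the double of a ring of $d_i$ squares, so $p_i/o_i=d_i$.

Finally, hyperbolicity implies that each disk is crossed by at least two strands, and that no two of the $C_i$ are parallel. So inserting full twists at the disks gives a diagram with $t$ generalized twist regions and augmentation $L$.
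\end{proof}

\begin{theorem}\label{thm:sharp}
Let $A(c)$ be the largest constant that can replace $\alpha(c)$ in the inequality of Theorem \ref{thm:main}. Then
\[ A(c)=2v_8-\frac{12\pi^2}{c^2}+O(c^{-3}), \]
and the error is $O(c^{-4})$ for even $c$.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:main}. For the upper bound, let $c$ be even and so large that $\eps<1/8$. Insert $c/2$ full twists at each crossing circle of the link in Lemma \ref{lemma:examples}, and call the result $K$. On the horoballs of Proposition \ref{prop:cusps} we have $o_i^2=\ell^2/(c^2+d_i^2)$. Hence
\[ V=\sum_id_io_i^2\ge\bigl(6(t-1)-18\bigr)\frac{c^2}{c^2+\bar d^{\,2}}. \]
By Theorem \ref{thm:filling}(c),
\[ \vol(S^3-K)\le2v_8(t-1)-(\tfrac12\eps-4\eps^2)V. \]
Divide by $t-1$ and let $t\to\infty$. This gives
\[ A(c)\le2v_8-(3\eps-24\eps^2)\frac{c^2}{c^2+\bar d^{\,2}}=2v_8-\frac{12\pi^2}{c^2}+O(c^{-4}). \]
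For odd $c$, use $A(c)\le A(c+1)$.
\end{proof}

\end{document}
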